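# Removing non-Gaussian endogeneity in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When some regressors in a sparse regression are correlated with the error and no instruments are available, the general methods of consistent variable selection search over subsets, and the underlying problem is NP-hard. We show that non-Gaussianity removes this obstacle. Suppose that endogeneity enters additively through finitely many latent variables, of any strength, whose joint law with the error satisfies a generic cumulant condition. From $n\gtrsim s^2\log p$ observations, a polynomial-time algorithm produces a list of candidates. One of them attains the estimation rate of exogenous regression and, at the exogenous signal strength, has the true support. Hence focused GMM and invariance methods achieve the oracle property in polynomial time. When the regressors depend linearly on the error, we obtain a dichotomy: unless NP = RP, an identified model can be selected in polynomial time if and only if the error is not Gaussian. A reduction from sparse Gaussian mixtures indicates that the factor $s^2$ cannot be improved.

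## 1. Introduction

Consider $n$ independent observations from the linear model
$$Y=X^T\beta_0+\varepsilon. \tag{1.1}$$
The number $p$ of regressors may be much larger than $n$, but the set $S=\{j:\beta_{0j}\ne0\}$ of important regressors has between $1$ and $s$ elements. Penalized least squares finds $S$ when $EX\varepsilon=0$. Fan and Liao (2014) argued that this condition is unlikely to hold for thousands of regressors at once, and proved that a single violation destroys consistency.

Their remedy, the focused generalized method of moments (FGMM), needs no external instrument when the important regressors are exogenous. It looks for a set $T$ on which the over-identified equations
$$E(Y-X_T^Tb)X_j=0,\qquad E(Y-X_T^Tb)X_j^2=0,\qquad j\in T, \tag{1.2}$$
have a solution. They showed that some local minimizer of their criterion has the oracle property, and left open whether an algorithm can find it.

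The same difficulty arises when several environments supply the second set of equations. The methods of Peters, Bühlmann and Meinshausen (2016) and Fan et al. (2024) enumerate subsets, and Zhang, Mazumder and Taeb (2026) use mixed-integer programming. Gu et al. (2025) proved that the problem is NP-hard even when $\beta_0$ is identified. We ask when endogeneity can nevertheless be removed in polynomial time.

Our main assumption is that endogeneity is carried by a latent vector $f$ of fixed dimension $r$:
$$X=Bf+U,\qquad U\text{ is independent of }(\varepsilon,f). \tag{1.3}$$
Omitted variables correspond to $\varepsilon=c^Tf+e$. Reverse causation and simultaneity correspond to $f=\varepsilon$. Indeed, any uniquely solvable linear structural system in which $\varepsilon$ is independent of the other errors has this form, however dense, cyclic or confounded its other equations are. The loadings $B$ may be sparse or dense, weak or strong. The coordinates of $U$ may be dependent and non-Gaussian.

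The idea is to separate computation from identification. Under a generic non-Gaussianity condition on $(\varepsilon,f)$, we use only $(Y,X)$ to reduce the $\binom ps$ possible models to a list of length $O(n^{2r+2})$. One member is within $O(\sqrt{s\log(p\vee n)/n})$ of $\beta_0$, and has support $S$ if the signals exceed a multiple of $\sqrt{\log(p\vee n)/n}$ (Theorem 4.1). Any identifying information can then choose among the members: the equations (1.2), a second environment, or a small experiment. If $f$ is Gaussian, no short list exists, and selection is NP-hard even when (1.2) identifies the model (Theorems 2.1 and 5.2).

Existing polynomial-time methods rely on other resources. Gautier and Rose (2011) and Belloni, Hansen and Newey (2022) use instruments known to be valid. Rothenhäusler, Bühlmann and Meinshausen (2019) use additive interventions, and the relaxation of Gu et al. (2025) uses additional low-dimensional structure. Ćevid, Bühlmann and Meinshausen (2020) treat the omitted variable form of (1.3) when the confounding is dense.

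Identification by non-Gaussianity goes back at least to Reiersøl (1950), and underlies the work of Shimizu et al. (2006). In fixed dimension, cumulants can restrict a confounded effect to finitely many values [Schkoda, Robeva and Drton (2024), Nath and Yuan (2026)]. The high-dimensional method of Wang and Drton (2020) excludes latent variables, needs every equation to be sparse, and searches over subsets. Vempala and Xiao (2011) separate two independent subspaces; their finite-sample theorem has a Gaussian background and a sample size polynomial in the dimension. We know of no earlier polynomial-time guarantee for (1.3) with $p\gg n$ and general loadings.

Section 2 gives two necessary conditions. Section 3 constructs the algorithm, and Section 4 states its oracle property. Section 5 applies it to FGMM and proves the dichotomy. Section 6 concludes, and the Appendix contains the proofs.

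*Notation.* Let $\Sigma=EXX^T$, $\ell=\log(p\vee n)$, $\lambda=\sqrt{\ell/n}$ and $d_n=\frac12\min_{j\in S}|\beta_{0j}|$. For a vector $v$, $\|v\|$ is the Euclidean norm, $\|v\|_A^2=v^TAv$, and $|v|_0$ counts the nonzero entries. For matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms, $\|\cdot\|_F$ is the Frobenius norm, and $\langle\cdot,\cdot\rangle$ is the trace inner product. Sample means are written $\widehat E$. In a joint cumulant, $V^{[k]}$ stands for $k$ copies of $V$. Expectations treat a candidate $b$ as fixed. As is customary, we ignore rounding when counting convex programs as polynomial-time operations.

## 2. Necessary conditions for a short list

We impose the following throughout.

**Assumption 2.1.** Model (1.1), (1.3) holds, and for a constant $M\ge2$:

(i) $(\varepsilon,f)$ has a fixed centered sub-Gaussian law $\mathcal Q$, with $E\varepsilon^2=1$ and $Eff^T=I_r$;

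(ii) $EU=0$, and both $\|v\|$ and $\|v^TU\|_{\psi_2}$ are at most $M\|v^TU\|_{L_2}$ for all $v$;

(iii) $\max_j\Sigma_{jj}\le M^2$, and at most $M$ eigenvalues of $\Sigma$ exceed $M^2$.

Part (iii) allows pervasive factors, whether endogenous or not. Our first result shows that a Gaussian latent variable rules out any substantial reduction of the search, whatever the sample size.

**Theorem 2.1.** *Let $\varepsilon=cf+e$, where $c\neq0$ and $f\sim N(0,1)$ is independent of $e$, and let $s\le p/4$. Suppose that, for every model satisfying Assumption 2.1, a data-dependent list contains a point at distance less than $|c|/4$ from $\beta_0$ with probability at least $1/2$. Then its expected length is at least $\frac12(p/s)^{s/5}$ under some such model.*

The second result concerns the sample size. In the *sparse mixture problem* one observes draws from $\frac12N(\nu,I_p)+\frac12N(-\nu,I_p)$, where $\nu$ is an unknown $s$-sparse unit vector. The goal is to find a unit vector $v$ with $(v^T\nu)^2\ge0.9$.

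**Theorem 2.2.** *There are a non-Gaussian law for $f=\varepsilon$ and a constant $M$ with the following property. Suppose that, under Assumption 2.1, a polynomial-time algorithm uses $n$ observations to return a list containing a point within $1/10$ of $\beta_0$ with probability $2/3$. Then the sparse mixture problem can be solved in polynomial time from $n+O(\ell)$ observations with probability $0.6$.*

For $s\ll\sqrt p$, the mixture problem is believed to require order $s^2$ observations in polynomial time, up to logarithms. Fan et al. (2018) and Löffler, Wein and Bandeira (2022) support this with statistical query and low-degree bounds.

## 3. Branching least squares

### 3.1. Definition

Divide the sample into three equal parts, one for each step. The tuning quantities are a finite set $\mathcal T\subset[0,1/4]$, sinusoids $\phi_0,\dots,\phi_r$, and constants $K,m,\kappa,\eta,C_0,\dots,C_3$. Infeasible programs are skipped.

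**Step 1 (branching).** Split the first part into equal blocks $I_0,\dots,I_{2K}$. On $I_0$, compute $L_n(b)=\widehat E(Y-X^Tb)^2$ and $\widehat\Sigma=\widehat EXX^T$. Let $\bar b$ minimize $\|b\|_1$ subject to $L_n(b)\le2$. We grow a tree of convex sets with root
$$\mathcal C_0=\{b:\ L_n(b)\le2,\ \|b-\bar b\|_1\le6M\sqrt s\}.$$
The *candidate* of a node $\mathcal C$ is a minimizer $b$ of $L_n$ over $\mathcal C$. Put $R=Y-X^Tb$. For $t\in\mathcal T$ and $\alpha\in\{0,\pi/2,\pi,3\pi/2\}$, define
$$\Gamma(V,V',V'')=E\big[\cos\{t(R_1+R_2+R_3)+\alpha\}(V_1-V_2)(V_1'-V_2')(V_1''-V_3'')\big], \tag{3.1}$$
where the subscripts denote three independent observations. Such expectations are estimated entrywise by the median of means over disjoint triples.

At a node of depth $k<K$, do the following for each $(t,\alpha)$.

(a) On $I_{2k+1}$, estimate the vector $u=\Gamma(R,R,X)$ and the matrix $N=\Gamma(R,X,X)$. Record the direction $\widehat u$.

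(b) For both $N'=\widehat N$ and $N'=\widehat\Sigma-M^2I$, find a solution $\widehat A$ of
$$\min\|\widehat\Sigma^{1/2}A\widehat\Sigma^{1/2}\|_F^2\quad\text{subject to}\quad A\succeq0,\ \ \langle\widehat\Sigma,A\rangle\le8,\ \ \|A\|_1\le144M^2s,\ \ \langle N',A\rangle\ge\kappa. \tag{3.2}$$
Record $\widehat\Sigma^{1/2}x_i$ for the $m\wedge p$ leading unit eigenvectors $x_i$ of $\Omega=\widehat\Sigma^{1/2}\widehat A\widehat\Sigma^{1/2}$.

(c) For each $\widehat A$, estimate $w=\sum_{j,l}\widehat A_{jl}\Gamma(X_j,X_l,X)$ on $I_{2k+2}$. Record $\widehat w$.

For each recorded direction $g$, create the two children $\mathcal C\cap\{\beta:\pm g^T(\beta-b)\ge\eta\}$. Keep the candidates of all nodes.

**Step 2 (correcting the response).** Let $\Theta_h=h\mathbb Z^{r+1}\cap[-C_0,C_0]^{r+1}$. A candidate $b$ and a point $\theta\in\Theta_h$ define the corrected response
$$\widetilde Y=X^Tb+\sum_{j=0}^r\theta_j\phi_j(Y-X^Tb). \tag{3.3}$$
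Define meshes $h_1,\dots,h_J$ by
$$h_{k+1}=C_1^2h_k^2,\qquad h_J=(8C_2s\ell/n)^{1/2},\qquad C_1^2h_1\in(1/4,1/2].$$
In round $k$, take $\lceil C_2s\ell/h_k^2\rceil$ fresh observations. Replace each candidate by the Lasso fits
$$\arg\min_\beta\ \tfrac12\widehat E(\widetilde Y-X^T\beta)^2+2h_ks^{-1/2}\|\beta\|_1,\qquad\theta\in\Theta_{h_k}. \tag{3.4}$$

**Step 3 (finding the support).** For each resulting candidate and each $\theta\in\Theta_\lambda$, form $\widetilde Y$ on the third part. Starting from $T_0=\emptyset$, compute for $k=0,\dots,s$
$$b^{(k)}\in\arg\min_\beta\ \tfrac12\widehat E(\widetilde Y-X^T\beta)^2+2C_3\lambda\|\beta_{T_k^c}\|_1,\qquad T_{k+1}=\{j:|b^{(k)}_j|>16M^2C_3\lambda\}.$$
The list $\mathcal L$ consists of the output of Step 2 and all the vectors $b^{(s)}$.

### 3.2. Rationale for the construction

Endogeneity makes least squares fit too well. Step 1 therefore adds constraints, and each constraint satisfied by $\beta_0$ raises the minimal loss by a fixed amount. Since the loss at $\beta_0$ is bounded, a tree of bounded depth suffices. This is an energy increment argument in the spirit of Frieze and Kannan (1999).

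The difficulty is to find a direction correlated with the unknown error $\Delta=b-\beta_0$. The form (3.1) is a third derivative of a log characteristic function, up to a scalar, as in Goyal, Vempala and Xiao (2014). Non-Gaussianity forces either $u^T\Delta$ or $\Delta^TN\Delta$ to be large. In the second case, $N$ may also be large in many irrelevant directions, because the law of $U$ is unrestricted.

Program (3.2) resolves this. It combines the relaxation of d'Aspremont et al. (2007) with the minimum-norm device from list-decodable regression [Karmalkar, Klivans and Kothari (2019), Raghavendra and Yau (2020)]. If its solution is concentrated on a few directions, one of them is correlated with $\Delta$. If it is spread out, then it is nearly orthogonal to $\Gamma(\varepsilon,X,X)$, which has rank at most $r$, and this forces $w$ to be correlated with $\Delta$. Either outcome gives a usable direction.

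Near $\beta_0$, some value of $\theta$ makes the error of the corrected response (3.3) exogenous up to order $\|\Delta\|_\Sigma^2$. Step 2 thus converges quadratically, much like the fixed-point iteration of Hyvärinen (1999). Step 3 is the multistage relaxation of Zhang (2013).

## 4. Oracle property of the list

**Assumption 4.1 (Non-Gaussianity).** Let $\theta\in\mathbb R^r\setminus\{0\}$, $a\ge0$ and $\xi=\varepsilon-a\theta^Tf$. If $a=0$ or $\operatorname{cov}(\xi,\theta^Tf)>0$, then
$$\operatorname{cum}(\theta^Tf,\varepsilon,\xi^{[k]})\ne0\quad\text{for some }k\ge1. \tag{4.1}$$

This assumption concerns only $\mathcal Q$. It does not involve $B$, $U$ or $\beta_0$.

**Example 4.1 (One latent variable).** Let $\varepsilon=cf+e$, with $c\ne0$ and $e$ independent of $f$. The case $f=\varepsilon$ is included. Then $\operatorname{cov}(\xi,\theta f)=\theta(c-a\theta)$, and the cumulant in (4.1) equals $\theta c(c-a\theta)^k\operatorname{cum}(f^{[k+2]})$. So Assumption 4.1 holds if and only if $f$ is not Gaussian. By Theorem 2.1, it is necessary here.

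**Example 4.2 (Generic laws).** Regard the joint cumulants of $(\varepsilon,f)$ of orders $3,\dots,r+3$ as a point in Euclidean space. For fixed $(\theta,a)$, failure of (4.1) imposes $r+1$ nontrivial linear equations on disjoint sets of coordinates. The pairs $(\theta,a)$ with $\|\theta\|=1$ form an $r$-dimensional family. Hence Assumption 4.1 holds outside a semialgebraic set of Lebesgue measure zero.

**Theorem 4.1.** *Under Assumptions 2.1 and 4.1, there are tuning quantities and a constant $C$, depending only on $\mathcal Q$ and $M$, such that the following holds whenever $n\ge Cs^2\ell$. The algorithm runs in time polynomial in $(n,p)$, and $|\mathcal L|\le Cn^{2r+2}$. With probability at least $1-(p\vee n)^{-1}$:*

*(i) some $b\in\mathcal L$ satisfies $\|b-\beta_0\|+\|b-\beta_0\|_\Sigma\le C\sqrt{s\ell/n}$;*

*(ii) if $d_n\ge C\sqrt{\ell/n}$, then some $b^o\in\mathcal L$ satisfies the bound in (i), has support exactly $S$, and obeys $\|b^o-\beta_0\|_\infty\le C\sqrt{\ell/n}$.*

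**Remark 4.1.** The rates and the signal strength are the familiar ones from exogenous regression. Yet no instrument is used, and every regressor may be endogenous, including the important ones.

**Remark 4.2.** A list cannot be avoided under these assumptions. In the non-Gaussian model used to prove Theorem 2.2, $\beta_0$ and $-\beta_0$ generate the same data.

**Remark 4.3.** The algorithm uses $\mathcal Q$ only through $r$ and finitely many constants, which may be taken rational. Since lists can be merged, one may run it over a slowly growing set of rational values when these constants are unknown.

## 5. Global minimization

### 5.1. Selection from the list

**Corollary 5.1.** *Suppose that the conditions of Theorem 4.1(ii) hold. Consider any data-dependent criterion on subsets that can be evaluated in polynomial time. If $S$ is its unique global minimizer with probability tending to one, then that minimizer can be found in polynomial time with probability tending to one.*

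Indeed, it suffices to minimize over the supports in $\mathcal L$. This covers the $\ell_0$-penalized invariant least squares estimator of Fan et al. (2024), under their conditions for consistency, as soon as one environment satisfies our assumptions. No restriction is placed on how the environments differ.

We now treat FGMM directly. Let $F_j$ and $H_j$ be working instruments with uniformly bounded fourth moments, for instance $X_j$ and $X_j^2$. Constants may depend on this bound. For a given $\omega\in[0,1]$, put
$$G(b)=\sum_{j:b_j\ne0}\big[\{E(Y-X^Tb)F_j\}^2+\{E(Y-X^Tb)H_j\}^2\big],\qquad Q(b)=G(b)+\omega E(Y-X^Tb)^2.$$
The choice $\omega=0$ gives the population FGMM loss. A positive $\omega$, as in Fan et al. (2024), also penalizes the omission of exogenous regressors. The next assumption is a quantitative version of condition (3.8) of Fan and Liao (2014).

**Assumption 5.1 (Over-identification).** $G(\beta_0)=0$, and for some $\mu\in(0,1]$,
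$$Q(b)-Q(\beta_0)\ge\mu\|b-\beta_0\|_\Sigma^2\qquad\text{whenever }0<|b|_0\le s.$$

On a second sample of size $n$, form $\widehat G$ by estimating each moment in $G$ with the median of means. Let $\widehat b$ minimize
$$\widehat Q(b)=2\widehat G(b)+\omega\widehat E(Y-X^Tb)^2$$
over the $b\in\mathcal L$ with $0<|b|_0\le s$. Set $\widehat S=\{j:|\widehat b_j|>t_n\}$.

**Theorem 5.1.** *Suppose that Assumptions 2.1, 4.1 and 5.1 hold, that $n\ge C(s^2+\mu^{-2})\ell$, and that $C\mu^{-1}\sqrt{s\ell/n}\le t_n\le d_n$. Then $\widehat S$ is computed in polynomial time, and*
$$P(\widehat S=S)\ge1-2(p\vee n)^{-1}.$$

On this event, least squares or GMM refitted on $\widehat S$ equals its oracle version, and so it inherits any limit distribution of that version. For constant $\mu$, the requirements are $n\gtrsim s^2\ell$ and $d_n\gtrsim\sqrt{s\ell/n}$. The local minimizer of Fan and Liao (2014), in their more general model, requires $n\gg s^3\log p$ and $d_n\gg s\sqrt{\log p/n}$.

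A small experiment can replace Assumption 5.1.

**Corollary 5.2.** *Under the conditions of Theorem 4.1, take $n'\ge C\log n$ further observations from (1.1), with the same marginal laws of $X$ and $\varepsilon$ but with $EX\varepsilon=0$. With probability at least $1-2/n$, the member of $\mathcal L$ with the smallest residual sum of squares on these observations satisfies*
$$\|\widehat b-\beta_0\|_\Sigma\le C\Big(\sqrt{s\ell/n}+\sqrt{(\log n)/n'}\Big).$$

Thus order $\log n$ experimental observations suffice, in place of the usual $s\log p$.

### 5.2. A dichotomy

Fix a centered sub-Gaussian law with unit variance for $\varepsilon$. Let $\mathcal P_p$ be the class of models with $f=\varepsilon$, $B_S=0$ and $d_n\ge1/p$ that satisfy Assumption 2.1 with a sufficiently large absolute constant $M$, and Assumption 5.1 with
$$F_j=X_j,\qquad H_j=X_j^2,\qquad s=p,\qquad\omega=2\mu=p^{-2}.$$
In this class the important regressors are independent of the error, and the model is identified with an inverse-polynomial margin.

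**Theorem 5.2.** *Unless NP = RP, the following are equivalent.*

*(i) Some algorithm recovers $S$ with probability at least $2/3$ throughout $\mathcal P_p$, with time and sample size polynomial in $p$.*

*(ii) The error $\varepsilon$ is not Gaussian.*

*The implication from (ii) to (i) is unconditional.*

### 5.3. Generic over-identification

Fan and Liao (2014) argued informally that a wrong model generally fails to satisfy the over-identifying restrictions. Assumption 4.1 makes this precise when all restrictions implied by independence are used. The result gives no lower bound on the margin.

**Theorem 5.3.** *Fix $S$, $B$ and the laws of $(\varepsilon,f)$ and $U$, satisfying Assumptions 2.1 and 4.1 and $B_S=0$. For Lebesgue-almost every $\beta_{0S}$, the vector $\beta_0$ uniquely minimizes $E(Y-X^Tb)^2$ among all $b$ whose residual is independent of $\{X_j:b_j\ne0\}$.*

## 6. Conclusion and discussion

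For additive endogeneity of finite rank, generic non-Gaussianity reduces variable selection to a choice among polynomially many models. With a single latent variable as in Example 4.1, the Gaussian law is the only exception.

The results have limits. They concern linear models and do not cover multiplicative endogeneity, such as that in the simulations of Fan and Liao (2014). Assumption 4.1 is shown to be necessary only in Example 4.1, and the optimality of $s^2$ rests on a computational conjecture. Finally, the constants come from a compactness argument and the tree may be very large, so we make no claim about practical running time. A practical implementation remains to be found.

## Appendix A: Proofs for Section 2

### A.1. Proof of Theorem 2.1

Let $X\sim N(0,I_p)$, $W_0\sim N(0,1)$ and $e$ be independent, and put $Y=cW_0/\sqrt2+e$. For an $s$-sparse unit vector $\nu$, set
$$f=(W_0+\nu^TX)/\sqrt2,\qquad B=\nu/\sqrt2,\qquad\beta_0=-c\nu/\sqrt2.$$
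Then $Y-X^T\beta_0=cf+e$. Also, $U=X-Bf\sim N(0,I-\nu\nu^T/2)$ is independent of $(f,e)$. All these models satisfy Assumption 2.1 and have the same observed law.

There are at least $(p/s)^{s/5}$ binary vectors of weight $s$ with pairwise Hamming distances at least $s/2$ [Massart (2007), Lemma 4.10]. After normalization, they give values of $\beta_0$ at mutual distances at least $|c|/2$. The open balls of radius $|c|/4$ around these values are disjoint, and each meets the list with probability at least $1/2$. ∎

### A.2. Proof of Theorem 2.2

Let $W_0\sim N(0,1)$, $W\sim N(0,I_p)$ and uniform signs $\sigma,\sigma'$ be independent. Put
$$\sqrt3\,Y=W_0+\tfrac12(\sigma+\sigma'),\qquad X=W+\tfrac12(\sigma-\sigma')\nu.$$
This pair can be simulated without knowing $\nu$. With probability $1/2$, take $\sqrt3Y=W_0+\sigma$ and $X=W$. Otherwise, take $\sqrt3Y=W_0$ and let $X$ be a draw from the mixture.

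The variables
$$\varepsilon=(W_0+\nu^TW+\sigma)/\sqrt3,\qquad\varepsilon'=(W_0-\nu^TW+\sigma')/\sqrt3,\qquad W'=(I-\nu\nu^T)W$$
are independent. Moreover, $Y=-\nu^TX/\sqrt3+\varepsilon$ and $X=\frac{\sqrt3}{2}\nu\varepsilon+(W'-\frac{\sqrt3}{2}\nu\varepsilon')$. So Assumption 2.1 holds with $f=\varepsilon$, $\beta_0=-\nu/\sqrt3$ and an absolute constant $M$.

Normalize the members of the list. With probability $2/3$, one of them satisfies $(v^T\nu)^2\ge0.97$. The second moment of the mixture along a unit vector $v$ is $1+(v^T\nu)^2$. The list has polynomial length, so by Bernstein's inequality $O(\ell)$ further draws estimate all these moments to within $0.03$ with probability $0.95$. Choose the member with the largest estimate. ∎

## Appendix B: Proof of Theorem 4.1

### B.1. Preliminaries

Below, $C$ depends only on $\mathcal Q$ and $M$ and may change from line to line. Assumption 2.1 gives
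$$\|v^TX\|_{\psi_2}\le C\|v\|_\Sigma,\qquad\|v\|\le M\|v\|_\Sigma,\qquad BB^T\preceq\Sigma.$$
We use three standard bounds for $n'\ge C\ell$ observations. Each fails with probability at most $2e^{-(2r+10)\ell}$.

- **(P1)** $|(\widehat E-E)VV'|\le C\|V\|_{\psi_2}\|V'\|_{\psi_2}\sqrt{\ell/n'}$. This is Bernstein's inequality.
- **(P2)** The median of means of $V$, with order $\ell$ groups, has error at most $C\sqrt{\operatorname{var}(V)\ell/n'}$ [Lugosi and Mendelson (2019)].
- **(P3)** If $c\ge1$ and $n'\ge Cc^2s\ell$, then $\widehat E(v^TX)^2\ge\|v\|_\Sigma^2/4$ for all $v$ with $\|v\|_1\le c\sqrt s\|v\|_\Sigma$. This follows from the matrix deviation inequality [Vershynin (2018), Section 9.1], since the whitened unit vectors in this cone have Gaussian width at most $Cc\sqrt{s\ell}$.

We follow one distinguished branch of the algorithm. Its state before a block is used depends only on earlier blocks and on the true distribution, so these bounds apply conditionally. We use at most $Ce^{3\ell}$ of them. They therefore hold together with probability at least $1-e^{-\ell}$, and we work on that event.

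For a candidate $b$, write
$$\Delta=b-\beta_0,\quad z=B^T\Delta,\quad Z_1=z^Tf,\quad Z_2=\Delta^TU,\quad Z=Z_1+Z_2,\quad\xi=\varepsilon-Z_1.$$
Thus $R=\varepsilon-Z=\xi-Z_2$, and $Z_2$ is independent of $(\varepsilon,f)$.

Let $\Psi_t^R$ be the form (3.1) with the cosine replaced by $e^{it(R_1+R_2+R_3)}$, so that $\Gamma=\operatorname{Re}(e^{i\alpha}\Psi_t^R)$. Define $\Psi_t^\xi$ likewise, and let $\varphi(t)=Ee^{itR}$.

**Lemma B.1.** *(i) The form $\Psi_t^R$ is symmetric and trilinear. The $k$th derivative of $\Psi_t^R(V,V',V'')/\varphi(t)^3$ at $t=0$ is $i^k\operatorname{cum}(V,V',V'',R^{[k]})$. The same holds with $\xi$ in place of $R$.*

*(ii) Let $\|\Delta\|_\Sigma\le3$ and $|t|\le1/4$. Let $V,V'$ be linear in $(\varepsilon,f,U)$, and let $\bar V,\bar V'$ be obtained from them by setting $U=0$. Then*
$$\Psi_t^R(\varepsilon,V,V')=(Ee^{-itZ_2})^3\,\Psi_t^\xi(\varepsilon,\bar V,\bar V'),\qquad|Ee^{-itZ_2}|\ge1/2.$$

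*Proof.* Write $[V]=EVe^{itR}$. Expanding the product gives
$$\Psi_t^R=\varphi^2[VV'V'']-\varphi\big([VV'][V'']+[VV''][V']+[V'V''][V]\big)+2[V][V'][V''].$$
When $\varphi\ne0$, this equals
$$\varphi^3\,i^{-3}\,\partial_a\partial_{a'}\partial_{a''}\log Ee^{i(tR+aV+a'V'+a''V'')}\Big|_{a=a'=a''=0},$$
which proves (i).

In (ii), $E\xi^2+EZ_2^2=ER^2\le16$. So the characteristic functions of $\xi$ and $Z_2$ are within $1/2$ of $1$ at $\pm t$. By independence, the logarithm splits into a term for $(\varepsilon,f)$ and a term for $U$. The second term does not involve the coefficient of the first argument $\varepsilon$, so its mixed derivative vanishes. ∎

### B.2. Analysis of Step 1

**Lemma B.2.** *For each $\delta\in(0,1]$, there are $\mathcal T,\kappa,m,\eta,K$ such that, if $s\lambda$ is small enough, some candidate of Step 1 satisfies $\|\Delta\|_\Sigma\le\delta$.*

*Proof.* Put $\zeta=s\sqrt{K\ell/n}$. An application of (P1) or (P2) with bounded norms, on one block, has error $C\zeta/s$. We choose the tuning constants first and then require $\zeta$ to be small. The constants $C$ in this proof do not depend on the tuning constants.

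*The root.* By (P1), $L_n(\beta_0)\le2$. Hence $v=\bar b-\beta_0$ satisfies $\|v\|_{\widehat\Sigma}^2\le8$ and $\|v\|_1\le2\|v_S\|_1\le2M\sqrt s\|v\|_\Sigma$. Since $\|\widehat\Sigma-\Sigma\|_\infty\le C\zeta/s$, we get $\|v\|_\Sigma^2\le8+C\zeta\|v\|_\Sigma^2$. Thus $\|v\|_\Sigma\le3$ and $\beta_0\in\mathcal C_0$. Every difference $v$ of two points of $\mathcal C_0$ satisfies
$$\|v\|_1\le12M\sqrt s,\qquad\|v\|^2_{\widehat\Sigma}\le8,\qquad\big|\|v\|^2_{\widehat\Sigma}-\|v\|_\Sigma^2\big|\le C\zeta,\qquad\|v\|_\Sigma\le3. \tag{B.1}$$
In particular, $\|R\|_{\psi_2}\le C$ at every node.

*The directions are bounded.* Let $A$ be feasible in (3.2), and put $D=\widehat\Sigma-\Sigma$. Then $\langle\Sigma,A\rangle\le9$, and
$$\|A^{1/2}DA^{1/2}\|_F^2=\operatorname{tr}(ADAD)\le\|A\|_1^2\|D\|_\infty^2\le C\zeta^2.$$
Since $\|\Sigma^{1/2}A\Sigma^{1/2}\|_F=\|A^{1/2}\Sigma A^{1/2}\|_F$, and likewise for $\widehat\Sigma$, the triangle inequality gives
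$$\|\Sigma^{1/2}\widehat A\Sigma^{1/2}\|_F\le\|\Omega\|_F+C\zeta. \tag{B.2}$$
For two independent copies $X,X'$, the spectral decomposition of $\widehat A$ shows that
$$\|(X-X')^T\widehat A(X-X')\|_{L_4}\le C\langle\Sigma,\widehat A\rangle\le C.$$
So the variables defining $u$, $N$ and $w$ have bounded variances, and by (P2) their estimates have entrywise error $C\zeta/s$. Hölder's inequality gives $|u^Tv|+|w^Tv|\le C\|v\|_\Sigma$. Hence every recorded direction $g$ and every $v$ as in (B.1) satisfy
$$|g^Tv|\le C_*\big(\|v\|_{\widehat\Sigma}+\sqrt\zeta\big), \tag{B.3}$$
where $C_*$ depends only on $\mathcal Q$ and $M$.

*Choice of frequencies.* Let $\delta_1=\delta/(2M^2)$. The set
$$\mathcal Z=\{z:\ \operatorname{cov}(\varepsilon-z^Tf,\ z^Tf)\ge\delta_1^2/2\}$$
is compact. For $z\in\mathcal Z$, apply Assumption 4.1 with $\theta=z$ and $a=1$. By Lemma B.1(i), $\Psi_t^\xi(\varepsilon,Z_1,\xi)\ne0$ for some $t\in[0,1/4]$. This quantity is continuous in $z$. By compactness, there are a nonempty finite set $\mathcal T$ and a constant $\kappa\in(0,\delta^2/2]$ such that
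$$\max_{t\in\mathcal T}|\Psi_t^\xi(\varepsilon,Z_1,\xi)|\ge48\kappa\qquad\text{for all }z\in\mathcal Z. \tag{B.4}$$
Let $\tau\le\kappa$ be a sufficiently small multiple of $\kappa$. Set $m=\lceil128/\tau^2\rceil$ and $\eta=\tau/4$.

*A correlated direction exists.* Suppose that a node contains $\beta_0$ and that $\|\Delta\|_\Sigma>\delta$. We claim that some recorded direction satisfies $|g^T\Delta|\ge\eta$. There are two cases.

*Case 1: $EZ_2^2\ge\delta_1^2$.* The candidate minimizes $L_n$ over a convex set containing $\beta_0$, so $\widehat ERZ\ge0$ on $I_0$. By (P1) applied to the $X_j\varepsilon$, and by (B.1), $ERZ\ge-C\zeta$. As $ERZ=\operatorname{cov}(\xi,Z_1)-EZ_2^2$, we have $z\in\mathcal Z$. By (B.4) and Lemma B.1(ii), $|\Psi_t^R(\varepsilon,Z,R)|\ge6\kappa$ for some $t\in\mathcal T$. For a suitable $\alpha$, the identity $\varepsilon=R+Z$ then gives
$$4\kappa\le\Gamma(\varepsilon,Z,R)=u^T\Delta+\Delta^TN\Delta.$$
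If $u^T\Delta\ge2\kappa$, the direction $\widehat u$ proves the claim. Otherwise $\Delta^T\widehat N\Delta\ge\kappa$, so $\Delta\Delta^T$ is feasible in (3.2) with $N'=\widehat N$.

*Case 2: $EZ_2^2<\delta_1^2$.* Then $M^2\|\Delta\|^2\le M^4\delta_1^2=\delta^2/4$, and so $\Delta^T(\widehat\Sigma-M^2I)\Delta\ge\delta^2/2\geq\kappa$. Hence $\Delta\Delta^T$ is feasible in (3.2) with $N'=\widehat\Sigma-M^2I$.

It remains to treat a program for which $\Delta\Delta^T$ is feasible. Put $x=\widehat\Sigma^{1/2}\Delta$. The matrix $\Omega$ is the point of smallest norm in a convex set containing $xx^T$, so
$$x^T\Omega x\ge\|\Omega\|_F^2.$$

Suppose first that $\|\Omega\|_F\ge\tau$. Both $\operatorname{tr}\Omega$ and $\|x\|^2$ are at most $8$. So the eigenvalues after the $m$th contribute at most $64/m\le\tau^2/2$ to $x^T\Omega x$. It follows that $8\max_{i\le m\wedge p}(x_i^Tx)^2\ge\tau^2/2$, and some direction $\widehat\Sigma^{1/2}x_i$ proves the claim.

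Suppose next that $\|\Omega\|_F<\tau$. By (B.2), $\|\Sigma^{1/2}\widehat A\Sigma^{1/2}\|_F\le2\tau$. This is impossible in Case 2. To see why, let $P$ project onto the eigenvectors of $\Sigma$ with eigenvalues above $M^2$. Then $\Sigma-M^2I\preceq\Sigma^{1/2}P\Sigma^{1/2}$ and $\|P\|_F\le\sqrt M$, which would give $\kappa\le2\tau\sqrt M+C\zeta$.

So we are in Case 1. By Lemma B.1(ii), $\Gamma(\varepsilon,X,X)=B\,\Gamma(\varepsilon,f,f)B^T$, and the $r\times r$ matrix in the middle has bounded entries. Since $BB^T\preceq\Sigma$,
$$|\langle\Gamma(\varepsilon,X,X),\widehat A\rangle|\le C\|B^T\widehat AB\|_F\le C\|\Sigma^{1/2}\widehat A\Sigma^{1/2}\|_F\le C\tau.$$
Using $R=\varepsilon-Z$ and symmetry,
$$-w^T\Delta=\langle N,\widehat A\rangle-\langle\Gamma(\varepsilon,X,X),\widehat A\rangle\ge\kappa-C\zeta-C\tau.$$
Thus $|\widehat w^T\Delta|\ge\kappa/2\ge\eta$, and the claim is proved.

*Termination.* By the claim, the node has a child containing $\beta_0$. Follow the first such child, and let $b'$ be its candidate. By (B.3), $\|b'-b\|_{\widehat\Sigma}\ge\eta/(2C_*)$. Since $b'$ lies in the parent set, on which $b$ is optimal,
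$$L_n(b')\ge L_n(b)+\|b'-b\|_{\widehat\Sigma}^2\ge L_n(b)+\eta^2/(4C_*^2).$$
But $0\le L_n\le2$ on $\mathcal C_0$. With $K>8C_*^2/\eta^2$, the branch must therefore reach a candidate with $\|\Delta\|_\Sigma\le\delta$. ∎

### B.3. Analysis of Step 2

**Lemma B.3.** *There are sinusoids $\phi_0,\dots,\phi_r$ and constants $\delta_0\in(0,1]$ and $C_0\ge1$ with the following property. If $\|\Delta\|_\Sigma^2\le h\le\delta_0^2$, then for some $\theta\in\Theta_h$ the variable $\widetilde\varepsilon=\widetilde Y-X^T\beta_0$ satisfies*
$$\|\widetilde\varepsilon\|_{\psi_2}\le C,\qquad|E\,\widetilde\varepsilon\,v^TX|\le Ch\|v\|_\Sigma\quad\text{for all }v. \tag{B.5}$$

*Proof.* As $\phi$ ranges over the functions $\cos(tx)$ and $\sin(tx)$, the vectors $(Ef\phi(\varepsilon),E\phi'(\varepsilon))$ span $\mathbb R^{r+1}$. Indeed, suppose that $(\vartheta,-c)$ is orthogonal to all of them. Then, near $t=0$,
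$$E(\vartheta^Tfe^{it\varepsilon})/Ee^{it\varepsilon}=ict.$$
Differentiating gives $\operatorname{cum}(\vartheta^Tf,\varepsilon^{[k]})=0$ for all $k\ge2$. Assumption 4.1 with $a=0$ forces $\vartheta=0$, and then $c=0$.

Choose $\phi_0,\dots,\phi_r$ whose vectors form a basis. By continuity, the matrix with columns $(Ef\phi_j(\xi),E\phi_j'(\xi))$ has a bounded inverse when $\|z\|\le\delta_0$, for some $\delta_0$. Note that $\|z\|\le\|\Delta\|_\Sigma$. So there is $\theta^*\in[-C_0,C_0]^{r+1}$ such that $\psi=\sum_j\theta_j^*\phi_j$ satisfies
$$Ef\psi(\xi)=-z,\qquad E\psi'(\xi)=1.$$
Take $\theta\in\Theta_h$ with $\|\theta-\theta^*\|_\infty\le h$. By Taylor's formula,
$$\widetilde\varepsilon=Z_1+\psi(\xi)+\{1-\psi'(\xi)\}Z_2+\varrho,\qquad|\varrho|\le C(Z_2^2+h).$$
The sum of the first three terms is orthogonal to $f$, because $EfZ_1=z$ and $EZ_2=0$. It is orthogonal to $U$, because $EU=0$ and $E\{1-\psi'(\xi)\}=0$. Since $\|\varrho\|_{L_2}\le Ch$, the second bound in (B.5) follows. The first holds because $\widetilde\varepsilon-Z$ is bounded. ∎

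Consider one round with mesh $h$, and with $b$ and $\theta$ as in Lemma B.3. Let $v$ be the error of the fit (3.4). For large $C_2$, (P1) gives $\|(\widehat E-E)X\widetilde\varepsilon\|_\infty\le h/\sqrt s$. Comparing the objective with its value at $\beta_0$, we obtain
$$\tfrac12\widehat E(v^TX)^2+\frac h{\sqrt s}\|v\|_1\le Ch\|v\|_\Sigma+\frac{4h}{\sqrt s}\|v_S\|_1\le C'h\|v\|_\Sigma,$$
where $C'\ge1$ does not depend on $C_2$. In particular, $\|v\|_1\le C'\sqrt s\|v\|_\Sigma$. For large $C_2$, (P3) then yields $\|v\|_\Sigma\le8C'h$.

Set $C_1=\max(8C',1/\delta_0)$, and apply Lemma B.2 with $\delta=1/(2C_1)$. Some candidate enters the first round with squared error at most $h_1$. A squared error at most $h_k$ before round $k$ becomes at most $C_1^2h_k^2$ after it. By induction, the final error is at most $C_1h_J$. This proves (i).

The rounds fit within the second part of the sample. Indeed, $h_{k+1}\le h_k/2$, so they use at most $\frac43\cdot2C_2s\ell/h_J^2=n/3$ observations.

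To count the candidates, put $y_k=C_1^2h_k$, so that $y_{k+1}=y_k^2$. Then $J\le1+\log_2\log_2n$ and $\prod_ky_k\ge y_J^2\ge1/n$. Step 1 produces $O(1)$ candidates. Step 2 multiplies their number by at most
$$\prod_k(3C_0/h_k)^{r+1}\le C(\log n)^Cn^{r+1},$$
and Step 3 multiplies it by at most $Cn^{(r+1)/2}$. This gives the bounds on $|\mathcal L|$ and on the running time.

### B.4. Analysis of Step 3

The candidate just found has squared error at most $Cs\lambda^2\le\lambda$. So (B.5) holds with $h=\lambda$ for some $\theta\in\Theta_\lambda$. From now on, $\widehat\Sigma$ and $\widehat y=\widehat EX\widetilde\varepsilon$ are computed on the third part. By (P1) and (B.5), nonrandom vectors $v,v'$ satisfy
$$|v^T\widehat y|\le C\lambda\|v\|_\Sigma,\qquad|v^T(\widehat\Sigma-\Sigma)v'|\le C\lambda\|v\|_\Sigma\|v'\|_\Sigma. \tag{B.6}$$

Let $b^o$ be the least squares fit of $\widetilde Y$ on $X_S$, and put $\Delta^o=b^o-\beta_0$. Expand $\Delta^o$ in a fixed $\Sigma$-orthonormal basis of the vectors supported on $S$. Its coefficients have $\ell_1$-norm at most $\sqrt s\|\Delta^o\|_\Sigma$. The normal equations, together with (B.6) for the basis vectors, give
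$$\|\Delta^o\|_\Sigma^2\le C\sqrt s\lambda\|\Delta^o\|_\Sigma+Cs\lambda\|\Delta^o\|_\Sigma^2.$$
Hence $\|\Delta^o\|_\Sigma\le C\sqrt s\lambda$. The same expansion shows that, for any nonrandom $v$,
$$|v^T(\widehat\Sigma-\Sigma)\Delta^o|\le Cs\lambda^2\|v\|_\Sigma\le C\lambda\|v\|_\Sigma.$$
If $v$ is also supported on $S$, then $v^T\widehat\Sigma\Delta^o=v^T\widehat y$, and so
$$|v^T\Sigma\Delta^o|\le C\lambda\|v\|_\Sigma. \tag{B.7}$$
Taking $v$ to be a column of $\Sigma_{SS}^{-1}$ bounds a coordinate of $\Delta^o$. Taking $v=\Sigma_{SS}^{-1}\Sigma_{Sj}$ bounds $(\Sigma\Delta^o)_j$. Both choices have $\|v\|_\Sigma\le M$. Thus, for a suitable $C_3$ and $\lambda'=C_3\lambda$,
$$\|\Delta^o\|_\infty\le\lambda',\qquad\|\widehat y-\widehat\Sigma\Delta^o\|_\infty\le\lambda'.$$

Let $D_k$ be the symmetric difference of $S$ and $T_k$. Suppose that $|D_k|\le s$, as is true for $k=0$, and put $v=b^{(k)}-b^o$. The vector $\widehat y-\widehat\Sigma\Delta^o$ vanishes on $S$. Comparing the objective with its value at $b^o$ therefore gives
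$$\tfrac12\|v\|_{\widehat\Sigma}^2+\lambda'\|v_{(S\cup T_k)^c}\|_1\le2\lambda'\|v_{D_k}\|_1.$$
So $\|v\|_1\le3\sqrt{2s}\|v\|$, and $\|v\|_{\widehat\Sigma}^2\ge(M^{-2}-Cs\lambda)\|v\|^2\ge\|v\|^2/(2M^2)$. It follows that
$$\|v\|\le8M^2\lambda'|D_k|^{1/2}.$$
If $2d_n\ge(32M^2+1)\lambda'$, then $b^o$ has support $S$, and every $j\in D_{k+1}$ has $|v_j|\ge16M^2\lambda'$. Hence $|D_{k+1}|\le|D_k|/4$. Therefore $D_s=\emptyset$ and $b^{(s)}=b^o$, which proves (ii). ∎

## Appendix C: Proofs for Section 5

### C.1. Proofs of Theorem 5.1 and Corollary 5.2

Condition on $\mathcal L$, and write $\rho=\|b-\beta_0\|_\Sigma$. By (P1), (P2) and a union bound, all $s$-sparse $b\in\mathcal L$ satisfy
$$|\widehat G(b)^{1/2}-G(b)^{1/2}|\le C\sqrt s\lambda(1+\rho),\qquad|(\widehat E-E)(Z^2-2\varepsilon Z)|\le C\lambda(\rho+\rho^2). \tag{C.1}$$
The first bound gives $2\widehat G(b)\ge G(b)-Cs\lambda^2(1+\rho^2)$. Using Assumption 5.1, $s\lambda\le1$ and $\mu\ge C\lambda$, we obtain
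$$\widehat Q(b)-\omega\widehat E\varepsilon^2\ge\tfrac12\mu\rho^2-C\lambda\rho-Cs\lambda^2. \tag{C.2}$$

Now consider $b^o$. For $j\in S$, apply (B.7) with $v=\Sigma_{SS}^{-1}EX_SF_j$ and with $v=\Sigma_{SS}^{-1}EX_SH_j$. These vectors have bounded $\Sigma$-norms, so $G(b^o)\le Cs\lambda^2$.

Among vectors with support $S$, both $G$ and $Q$ are minimized at $\beta_0$. Their gradients vanish there, so $\omega EX_S\varepsilon=0$. By (C.1), $\widehat Q(b^o)-\omega\widehat E\varepsilon^2\le Cs\lambda^2$. Comparison with (C.2) gives $\|\widehat b-\beta_0\|_\Sigma\le C\sqrt s\lambda/\mu$. Hence $\|\widehat b-\beta_0\|_\infty<t_n\le d_n$, and $\widehat S=S$.

For Corollary 5.2, Bernstein's inequality and the bound $|\mathcal L|\le Cn^{2r+2}$ show that, with probability at least $1-1/n$,
$$|\widehat E(Z^2-2\varepsilon Z)-\rho^2|\le C\sqrt{(\log n)/n'}\,(\rho+\rho^2)\qquad\text{for all }b\in\mathcal L.$$
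Compare the selected member with the one in Theorem 4.1(i). ∎

### C.2. Proof of Theorem 5.2

If $\varepsilon$ is not Gaussian, apply Example 4.1 and Theorem 5.1 with $t_n=1/p$ and $n=Cp^8$.

Let $\varepsilon$ be Gaussian. By Valiant and Vazirani (1986), NP = RP if a randomized polynomial-time algorithm finds the satisfying assignment of every Boolean formula that has exactly one. We encode such a formula as a model in $\mathcal P_p$.

*A linear system.* Write the formula as a circuit of NAND gates. For binary variables, $x_c$ is the NAND of $x_a$ and $x_b$ exactly when $x_a+x_b+2x_c-x'=2$ for some binary $x'$, which is then unique. Impose this equation for every gate, and set the output to $1$. Replace repeated occurrences of a variable by copies linked in a chain of equalities. Finally, add for each variable a complement, with the equation $x+\bar x=1$.

The result is an integer system $Dx=d$ with a unique solution $x\in\{0,1\}^k$, and this solution has $k/2$ ones. The entries of $D$ are at most $2$ in absolute value, and each row and column has at most four nonzero entries. So the operator norm of $D$ is at most $8$.

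*The model.* Let $W_0,\dots,W_k$ be standard normal. For each equation $l$, let $V_l$ take the values $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$. All these variables are independent. The variable $q_l=V_l^2-1$ is a uniform sign uncorrelated with $V_l$. With $\gamma=k^{-1/2}$, put
$$X_j=W_j+(D^Tq)_j\quad(j\le k),\qquad X_{k+l}=V_l,$$
$$Y=\frac{W_0}{\sqrt2}+\gamma\sum_{j=1}^kW_j+\gamma d^Tq+4\sum_lV_l.$$
This law can be sampled without knowing $x$. Let $\beta_0=(\gamma x^T,4,\dots,4)^T$. Then
$$\varepsilon=\frac{W_0}{\sqrt2}+\gamma\sum_{j=1}^k(1-x_j)W_j\sim N(0,1).$$
Put $B_j=\gamma(1-x_j)$ for $j\le k$, and $B_j=0$ otherwise. Then $B_S=0$ and $\|B\|^2=1/2$. The vector $U=X-B\varepsilon$ is independent of $\varepsilon$, because its Gaussian part is uncorrelated with $\varepsilon$. Its covariance is at least $I/2$, and $\|v^TU\|_{\psi_2}\le C\|v\|$. Also, $\Sigma\preceq65I$. So Assumption 2.1 holds, and $d_n\ge1/p$ for large $p$.

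*Assumption 5.1.* Let $T$ be the support of $b$, and let $\rho=\|b-\beta_0\|_\Sigma$. The excess risk $ER^2-1$ equals $\rho^2$ if $T=S$. It is at least $\rho^2-2\rho\ge\rho^2/2$ if $\rho\ge4$. In both cases the required inequality holds.

Otherwise, $T\ne S$ and $\rho<4$. Each $V_l$ has unit variance and is uncorrelated with the other regressors, so $T$ contains every index $k+l$. Hence the indicator vector $x'$ of $T'=T\cap\{1,\dots,k\}$ differs from $x$. Put $y=\gamma d-Db_{1:k}$. Direct computation gives
$$ERV_l^2=y_l,\qquad a_j:=ERX_j=\gamma-b_j+(D^Ty)_j\quad(j\le k).$$
Therefore
$$\gamma(d-Dx')=y+D(D^Ty-a)_{T'},$$
where the subscript sets the coordinates outside $T'$ to zero. The vector $d-Dx'$ is integral and nonzero, so
$$G(b)\ge\|y\|^2+\|a_{T'}\|^2\ge\gamma^2/C\ge1/(Cp).$$
For large $p$, it follows that $Q(b)-Q(\beta_0)\ge1/(Cp)-\omega\ge8\omega\ge\mu\rho^2$.

Thus the model belongs to $\mathcal P_p$, and its support $S$ reveals the satisfying assignment. ∎

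### C.3. Proof of Theorem 5.3

Since $B_S=0$, the residual of $\beta_0$ is independent of $X_S$. Let $b\ne\beta_0$ have support $T$. If $EX_T\varepsilon=0$, then its risk is $1+\|b-\beta_0\|_\Sigma^2>1$.

Now fix $T$ with $EX_T\varepsilon\ne0$. If the residual of $b$ is independent of $X_T$, it must be the population least squares residual $R_T$ of $Y$ on $X_T$. This residual is affine in $\beta_{0S}$. Let $Z=Z_1+Z_2$ be the linear projection of $\varepsilon$ on $X_T$, decomposed as in Appendix B.1. It is nonzero and does not depend on $\beta_{0S}$.

At $\beta_{0S}=0$ we have $R_T=\varepsilon-Z$ and $ER_TZ=0$, so $\operatorname{cov}(\xi,Z_1)=EZ_2^2>0$. By Assumption 4.1 and the independence in (1.3), for some $k\ge1$,
$$0\ne\operatorname{cum}(Z_1,\varepsilon,\xi^{[k]})=\operatorname{cum}(Z,\varepsilon,R_T^{[k]})=\operatorname{cum}(Z,R_T^{[k+1]})+\operatorname{cum}(Z,Z,R_T^{[k]}).$$
The last expression is a polynomial in $\beta_{0S}$. It is nonzero at the origin, and hence almost everywhere. It vanishes whenever $R_T$ is independent of $X_T$. A union over the finitely many sets $T$ completes the proof. ∎
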